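\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Shelling the $m=1$ amplituhedron by filling in zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karp and Williams decomposed the $m=1$ amplituhedron into cells indexed by the poset $R_{n,l}$ of projective sign vectors of length $n$ having exactly $l$ sign changes. Karp and Machacek proved that $R_{n,l}$ becomes EL-shellable when a minimum and a maximum are adjoined. We give a simpler proof. A cover relation which writes a sign in position $a$ is labeled $a$ if that sign matches the next sign to its right, and $n+a$ otherwise. Along an increasing chain, all such labels can be read off from the first element of the chain, so finding the increasing chain between two sign vectors amounts to sorting a list of numbers.
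\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent Let $Z$ be a real $(k+m)\times n$ matrix with positive maximal minors. The image of the totally nonnegative Grassmannian $\Gr_{k,n}^{\ge 0}$ under $Z$ is the \emph{amplituhedron} $\mathcal{A}_{n,k,m}(Z)\subseteq\Gr_{k,k+m}$, which Arkani-Hamed and Trnka \cite{AT14} defined in their study of scattering amplitudes. For $m=1$, Karp and Williams \cite{KW19} showed that it is a regular CW complex, and described its cells using sign vectors.

The face poset of this complex is isomorphic to the following poset $R_{n,l}$, where $l=n-k-1$. Its elements are the nonzero vectors in $\{0,+,-\}^n$ which change sign exactly $l$ times (ignoring zeros), with $x$ and $-x$ identified. We have $x\le y$ when $x$ or $-x$ arises from $y$ by setting some entries to zero. Karp and Williams asked for a shelling of $R_{n,l}$ \cite[Problem 6.19]{KW19}, and Karp and Machacek answered with the following result.

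\begin{theorem}[{\cite[Theorem 1.1]{KM23}}]\label{thm:main}
For all $0\le l<n$, adjoining a minimum and a maximum to $R_{n,l}$ yields an EL-shellable poset.
\end{theorem}

The interest of this result is topological. As explained in \cite[Section 1]{KM23}, combining it with the cell decomposition and with \cite[Proposition 4.3]{Bjo84} recovers a theorem of Karp and Williams:

\begin{corollary}[{\cite[Corollary 6.18]{KW19}}]
There is a homeomorphism from $\mathcal{A}_{n,k,1}(Z)$ to the closed ball of dimension $k$.
\end{corollary}

In this note we give a simpler proof of Theorem~\ref{thm:main}. The proof in \cite{KM23} rewrites sign vectors as tuples of sets, labels the edges by a mixture of triples and subsets under a total order specified by four rules, and describes the increasing chains in four kinds of intervals. We work directly with sign vectors, and our labels are real numbers in their usual order. One short lemma (Lemma~\ref{lem:key}) handles all intervals which avoid the minimum. The remaining intervals then reduce to finding the leftmost alternating subword of a word. The argument uses no outside results.

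Our labeling grew out of that of Karp and Machacek, and we compare the two in Remark~\ref{rem:comparison}. To define it we use the \emph{filling} of a sign vector, which Klee and Novik \cite[Section 3]{KN12} introduced in their work on subcomplexes of the cross-polytope. Comparisons between neighboring nonzero signs were also used by Bergeron, Dermenjian, and Machacek \cite{BDM20}, to encode chains of sign vectors as signed permutations.

In Section~\ref{sec:background} we fix notation and recall what an EL-labeling is. In Section~\ref{sec:labeling} we define our labeling and prove Theorem~\ref{thm:main} (see Theorem~\ref{thm:EL}).

\section{EL-labeling}\label{sec:EL}

\subsection{Notation and background}\label{sec:background}

Fix $0\le l<n$, and write $[n]:=\{1,\dots,n\}$ and $R:=R_{n,l}$. Let $\hat{R}$ be $R$ together with a new minimum $\hat{0}$ and a new maximum $\hat{1}$. Cover relations $x\lessdot y$ are called \emph{edges}, and the elements covering $\hat{0}$ are called \emph{atoms}. The following notion is due to Bj\"orner \cite{Bjo80}; we state it in the form used in \cite{KM23}.

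\begin{definition}\label{def:EL}
Let $\lambda$ assign to each edge of a finite bounded graded poset a label in some poset. A saturated chain is \emph{increasing} if its labels strictly increase from bottom to top. We say that $\lambda$ is an \emph{EL-labeling} if for all $x<y$:
\begin{enumerate}[label=(EL\arabic*),leftmargin=48pt,itemsep=2pt]
\item\label{EL1} exactly one maximal chain of $[x,y]$ is increasing; and
\item\label{EL2} the first edge of this chain has a strictly smaller label than every other edge leaving $x$ in $[x,y]$.
\end{enumerate}
A poset with an EL-labeling is \emph{EL-shellable}.
\end{definition}

We represent each element of $R$ by the sign vector whose last nonzero entry is $+$. The nonzero entries of $y\in R$ then fall into $l+1$ \emph{runs} of constant sign, the $i$th of which has sign $\epsilon_i:=(-1)^{l+1-i}$. Setting some entries of $y$ to zero preserves the number of sign changes if and only if every run keeps an entry, and in that case the last nonzero entry is still $+$. Hence $x\le y$ if and only if $x_a\in\{0,y_a\}$ for all $a$, and then every sign vector between $x$ and $y$ lies in $R$.

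Thus an edge of $R$ replaces a single zero, in some position $a$, by a sign $s$. We say that it \emph{writes} the entry $(a,s)$. For $x\le y$ in $R$, the maximal chains of $[x,y]$ are given by writing the entries of $y$ missing from $x$ in an arbitrary order. The atoms are the elements of $R$ with one entry in each run.

\begin{definition}[{cf.\ \cite[Section 3]{KN12}}]\label{def:filling}
The \emph{filling} of $x\in R$ is the sign vector $\bar{x}$ such that $\bar{x}_a$ is the first nonzero term of the sequence $x_a,x_{a+1},\dots,x_n,+$.
\end{definition}

Filling creates no sign changes, so $\bar{x}\in R$ and $x\le\bar{x}$. In particular, the maximal elements of $R$ are those without zeros, and $\hat{R}$ is graded.

\subsection{Edge labeling}\label{sec:labeling}

Each $x\in R$ gives a numbering of the $2n$ possible entries, in which the entries of $\bar{x}$ come first.

\begin{definition}\label{def:labels}
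For $x\in R$ and $(a,s)\in[n]\times\{+,-\}$, define the \emph{weight}
$$
w_x(a,s):=\begin{cases}a,&\text{if } s=\bar{x}_a;\\ n+a,&\text{otherwise}.\end{cases}
$$
If an edge $x\lessdot y$ of $R$ writes the entry $e$, we set $\lambda(x\lessdot y):=w_x(e)$. The other edges of $\hat{R}$ are labeled by
$$
\lambda(\hat{0}\lessdot x):=\log_2\sum_{a\,:\,x_a\neq 0}2^a\qquad\text{and}\qquad\lambda(x\lessdot\hat{1}):=n+1.
$$
\end{definition}

The integer part of $\lambda(\hat{0}\lessdot x)$ is the position of the last nonzero entry of $x$; the fractional part serves only to break ties. See Figure~\ref{fig:R31}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.1,yscale=0.85,lab/.style={midway,fill=white,text=blue,inner sep=2pt}]
\node (bot) at (0,-2) {$\hat{0}$};
\node (a) at (-2,0) {$(-,+,0)$};
\node (b) at (0,0) {$(-,0,+)$};
\node (c) at (2,0) {$(0,-,+)$};
\node (d) at (-1,2) {$(-,+,+)$};
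\node (e) at (1,2) {$(-,-,+)$};
\node (top) at (0,4) {$\hat{1}$};
\draw (bot) -- (a) node[lab] {$\log_2 6$};
\draw (bot) -- (b) node[lab] {$\log_2 10$};
\draw (bot) -- (c) node[lab] {$\log_2 12$};
\draw (a) -- (d) node[lab] {$3$};
\draw (b) -- (d) node[lab] {$2$};
\draw (b) -- (e) node[lab] {$5$};
\draw (c) -- (e) node[lab] {$1$};
\draw (d) -- (top) node[lab] {$4$};
\draw (e) -- (top) node[lab] {$4$};
\end{tikzpicture}
\caption{The labeling $\lambda$ for $n=3$ and $l=1$.}
\label{fig:R31}
\end{figure}

\begin{example}
Let $x=(0,-,0,0,+,0)$ and $y=(-,-,-,-,+,+)$ in $R_{6,1}$, so that $\bar{x}=(-,-,+,+,+,+)$. The entries of $y$ in positions $1,6,3,4$ have weights $1,6,9,10$ with respect to $x$, and writing them in this order gives a chain with these same labels. Using the order $1,6,4,3$ instead gives the labels $1,6,10,3$.
\end{example}

So weights may change as we move up a chain. The key point is that a step with label $t$ does not disturb the weights greater than $t$.

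\begin{lemma}\label{lem:key}
Let $C$ be a saturated chain in $R$ which starts at $x$ and successively writes $e_1,\dots,e_r$. If either the sequence of labels of $C$ or the sequence $w_x(e_1),\dots,w_x(e_r)$ is strictly increasing, then the two sequences are equal.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $x\lessdot z$ be the first edge of $C$. Both sequences begin with its label $t$. If $t\le n$, then this edge writes an entry of $\bar{x}$, so $\bar{z}=\bar{x}$. If $t=n+a$, then $\bar{z}$ and $\bar{x}$ agree to the right of position $a$, and only entries in those positions can have weight greater than $t$. Either way,
\begin{equation}\label{eq:stable}
w_z(e)=w_x(e)\quad\text{whenever one of these numbers exceeds } t.
\end{equation}
If the labels increase, then by induction those after the first are $w_z(e_2),\dots,w_z(e_r)$, and \eqref{eq:stable} applies to each of them. If the weights increase, then by \eqref{eq:stable} those after the first are $w_z(e_2),\dots,w_z(e_r)$, and by induction these are the remaining labels.
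\end{proof}

\begin{theorem}\label{thm:EL}
The labeling $\lambda$ of Definition~\ref{def:labels} is an EL-labeling of $\hat{R}$.
\end{theorem}

\begin{proof}
Let $x<y$ in $\hat{R}$.

\emph{Case 1: $x\neq\hat{0}$.} Suppose that $y\in R$. The entries of $y$ missing from $x$ have distinct weights $w_x$, which are the labels of the edges leaving $x$ in $[x,y]$. By Lemma~\ref{lem:key}, a maximal chain is increasing if and only if it writes these entries in increasing order of weight. This gives \ref{EL1} and \ref{EL2}.

If $y=\hat{1}$, then a maximal chain is increasing if and only if its part in $R$ is increasing with all labels at most $n$. By Lemma~\ref{lem:key}, this means that it writes the missing entries of $\bar{x}$ from left to right, which gives \ref{EL1}. Unless $x\lessdot\hat{1}$, its first label is the position of the first zero of $x$. All other edges leaving $x$ have larger labels, which gives \ref{EL2}.

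\emph{Case 2: $x=\hat{0}$.} Let $z\le y$ be an atom, with nonzero entries in positions $a_1<\dots<a_{l+1}$, and put $a_0:=0$. By Case 1, the edge $\hat{0}\lessdot z$ begins at most one increasing maximal chain of $[\hat{0},y]$, and it begins one exactly when no edge $z\lessdot z'$ with $z'\le y$ has label at most $\lambda(\hat{0}\lessdot z)$. Since $\lambda(\hat{0}\lessdot z)$ has integer part $a_{l+1}$, the edges leaving $z$ with such a label are those which write $(a,\epsilon_i)$ with $a_{i-1}<a<a_i$ for some $i$. So the condition on $z$ is that
$$
a_i=\min\{a>a_{i-1}: y_a=\epsilon_i\}\quad\text{for all } i\in[l+1],
$$
where the requirement $y_a=\epsilon_i$ is dropped if $y=\hat{1}$. Exactly one atom $z\le y$ satisfies this: it consists of the first entry of each run of $y$ if $y\in R$, and it has $a_i=i$ if $y=\hat{1}$. This gives \ref{EL1}. This atom minimizes every $a_i$ among the atoms below $y$, which gives \ref{EL2}.
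\end{proof}

\begin{remark}\label{rem:comparison}
In \cite[Section 2.2]{KM23}, an edge which adds position $a$ to the $i$th run is labeled $(\beta,i,a)$ if $a$ becomes the last position of that run, and $(\alpha,i,a)$ otherwise. The edges of $R$ to which we give a label greater than $n$ are those labeled $(\beta,i,a)$ there with $i\le l$. The first atom of the increasing chain of $[\hat{0},y]$ and the last coatom of the increasing chain of $[x,\hat{1}]$ are the same in both proofs. What is new here is that the index $i$ can be discarded, together with the use of Lemma~\ref{lem:key}. The increasing chains themselves can differ: from $(+,0,-,0,+)$ to $(+,+,-,-,+)$, ours writes position $2$ first, and theirs writes position $4$ first. Karp and Machacek also indicate a second approach, using recursive atom orderings and a result of Li \cite{Li21}, but they omit the proof \cite[Remark 2.7]{KM23}.
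\end{remark}

\begin{remark}\label{rem:necessary}
When $l=0$, the label of an edge of $R$ is just the position written, as in the usual labeling of the Boolean algebra. In general, the label of $x\lessdot y$ cannot be made to depend only on the entry written. Indeed, suppose that $\hat{R}_{6,1}$ had such an EL-labeling. Any two entries of $(-,-,-,+,+,+)$ can be erased together, so by \ref{EL1} the labels of its six entries are distinct and totally ordered. Two of the three smallest entries, say $p$ and $p'$, lie in one run, and then two of the three largest, say $q$ and $q'$, lie in the other. Identify a sign vector with its set of nonzero entries. The increasing maximal chain of $[\hat{0},\{p,p',q\}]$ ends by writing $p$ or $p'$, so it stays increasing if we go on to write $q'$. Exchanging $q$ and $q'$ produces a second increasing maximal chain of $[\hat{0},\{p,p',q,q'\}]$, contradicting \ref{EL1}.
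\end{remark}

\begin{thebibliography}{BDM20}

\bibitem[AT14]{AT14}
N.~Arkani-Hamed and J.~Trnka.
\newblock The amplituhedron.
\newblock \emph{J. High Energy Phys.}, 2014(10):030, 2014.

\bibitem[BDM20]{BDM20}
N.~Bergeron, A.~Dermenjian, and J.~Machacek.
\newblock Sign variation and descents.
\newblock \emph{Electron. J. Combin.}, 27(4), 2020. arXiv:2008.03794.

\bibitem[Bj\"o80]{Bjo80}
A.~Bj\"orner.
\newblock Shellable and Cohen--Macaulay partially ordered sets.
\newblock \emph{Trans. Amer. Math. Soc.}, 260(1):159--183, 1980.

\bibitem[Bj\"o84]{Bjo84}
A.~Bj\"orner.
\newblock Posets, regular CW complexes and Bruhat order.
\newblock \emph{European J. Combin.}, 5(1):7--16, 1984.

\bibitem[KM23]{KM23}
S.~N. Karp and J.~Machacek.
\newblock Shelling the $m=1$ amplituhedron.
\newblock \emph{Comb. Theory}, 3(1), Paper No.~6, 2023. arXiv:2104.02786.

\bibitem[KN12]{KN12}
S.~Klee and I.~Novik.
\newblock Centrally symmetric manifolds with few vertices.
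\newblock \emph{Adv. Math.}, 229(1):487--500, 2012. arXiv:1102.0542.

\bibitem[KW19]{KW19}
S.~N. Karp and L.~K. Williams.
\newblock The $m=1$ amplituhedron and cyclic hyperplane arrangements.
\newblock \emph{Int. Math. Res. Not. IMRN}, 2019(5):1401--1462, 2019.

\bibitem[Li21]{Li21}
T.~Li.
\newblock EL-shelling on comodernistic lattices.
\newblock \emph{J. Combin. Theory Ser. A}, 177, 2021. arXiv:1907.06824.

\end{thebibliography}

\end{document}
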